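\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\title[Unimodular covers without binary covers]{Lattice polytopes with unimodular covers but no binary covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a five-dimensional lattice polytope, with twelve lattice points, that has a unimodular cover but no unimodular binary cover. This separates two consecutive levels in the hierarchy of covering properties of Firla and Ziegler (1999). The separation is unbounded: for every $N$ there is a lattice $5$-polytope with a unimodular cover in which every binary cover by lattice simplices, and in particular every triangulation, uses a simplex of normalized volume at least $2N$. The proofs use no computer.
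\end{abstract}

\maketitle

\section{Introduction}

A \emph{unimodular cover} of a lattice $d$-polytope $P\subset\R^d$ is a family of unimodular $d$-simplices with union $P$. Call a point \emph{generic} (for $P$) if it lies on no hyperplane spanned by lattice points of $P$. A unimodular cover is \emph{binary} if each generic point of $P$ lies in an odd number of its simplices. Binary covers were introduced by Firla and Ziegler~\cite{FZ}, who showed that their existence can be tested by linear algebra over $\mathbb F_2$. They form one level of the following hierarchy (see also \cite[Sect.~1.2.5]{HPPS}):
\[
\begin{array}{c}
\text{unimodular}\\ \text{triangulation}
\end{array}
\Rightarrow
\begin{array}{c}
\text{unimodular}\\ \text{binary cover}
\end{array}
\Rightarrow
\begin{array}{c}
\text{unimodular}\\ \text{cover}
\end{array}
\Rightarrow \text{ ICP } \Rightarrow \text{ IDP}.
\]
Here IDP, the \emph{integer decomposition property}, says that each lattice point of $kP$ is a sum of $k$ lattice points of $P$. The \emph{integer Carath\'eodory property} ICP asks in addition that at most $d+1$ of the summands be distinct. There is a parallel hierarchy for pointed rational cones, in which the Hilbert basis takes the place of the lattice points of $P$. In that setting one speaks of unimodular and binary \emph{Hilbert covers}.

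Seb\H{o}~\cite{Sebo} proved that cones of dimension three have all these properties, and conjectured that the same happens in every dimension. This turned out to be false, and three of the four implications are by now known to be strict for cones. There are four-dimensional cones without a unimodular Hilbert triangulation~\cite{BGS}, and Firla and Ziegler found such cones that do have a binary Hilbert cover. Bruns and Gubeladze~\cite{BG} found an IDP polytope of dimension five with no unimodular cover, which was shown in~\cite{BGHMW} not to be ICP either. Finally, Bruns~\cite{Bruns} found six-dimensional cones that are ICP and have no unimodular Hilbert cover.

As far as we know, the remaining implication has been undecided since~\cite{FZ}: does the existence of a unimodular cover imply that of a binary one? Constructions of unimodular covers, such as those in~\cite{CS,OW}, work point by point and let the simplices overlap freely, so the question is whether overlaps can always be made to cancel. We answer it in the negative.

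\begin{theorem}
\label{thm:twelve}
The convex hull $P_*\subset\R^5$ of the columns of
\[
\begin{pmatrix}
1&1&0&0&0&0&0&1&1&0&1&0\\
0&1&1&0&0&1&0&0&0&1&0&1\\
0&0&1&1&0&0&1&1&0&0&0&1\\
0&0&0&1&1&0&0&0&1&1&1&0\\
0&0&0&0&0&1&1&1&1&1&2&-1
\end{pmatrix}
\]
has a unimodular cover, but it has no unimodular binary cover.
\end{theorem}

The obstruction is not specific to the prime $2$, nor to simplices of volume one. (Volumes are always normalized to the lattice.) A \emph{signed cover} of $P$ over a nonzero commutative ring $R$ is a choice of a coefficient $\lambda_S\in R$ for each lattice $d$-simplex $S\subset P$ such that
\[
\sum_{S\ni y}\lambda_S=1\qquad\text{for every generic } y\in P.
\]
It \emph{uses} the simplices with $\lambda_S\neq0$. Triangulations and dissections into lattice simplices are signed covers over every ring. A unimodular binary cover is a signed cover over $\mathbb F_2$ that uses only unimodular simplices. The same is true if one defines it, homologically, as a mod $2$ fundamental cycle of $(P,\partial P)$ made of unimodular simplices.

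\begin{theorem}
\label{thm:unbounded}
For every integer $N\ge1$ there is a lattice $5$-polytope that has a unimodular cover and in which every signed cover, over any ring, uses a simplex of volume at least $2N$.
\end{theorem}

Taking $R=\Q$ we see, for example, that no family of unimodular simplices in these polytopes covers all generic points the same positive number of times.

The full-dimensional lattice simplices in a lattice pyramid over $P$ are the pyramids over those in $P$, and have the same volumes. Also, if $P$ is IDP then its lattice points are the Hilbert basis of the cone over $P$. Hence:

\begin{corollary}
\label{coro:all}
Polytopes as in Theorems~\ref{thm:twelve} and~\ref{thm:unbounded} exist in every dimension $d\ge5$. In every dimension $n\ge 6$ there is a pointed rational cone with a unimodular Hilbert cover and no binary Hilbert cover.
\qed
\end{corollary}

All our examples are obtained from the Bruns--Gubeladze polytope by stretching its vertices into parallel segments, as described in Section~\ref{sec:lifts}. In Section~\ref{sec:signed} we show that signed covers by small simplices do not exist, no matter how long the segments are. In Section~\ref{sec:covers} we show that two segments of length one already suffice for a unimodular cover.

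Five is also the smallest dimension in which an IDP polytope without a unimodular cover is known. Since lattice polygons have unimodular triangulations, two cases remain:

\begin{question}
Is there a lattice polytope of dimension three or four with a unimodular cover and no unimodular binary cover?
\end{question}

\section{Lifts of the second hypersimplex}
\label{sec:lifts}

Let $E$ be the set of edges of the complete graph $K_5$ on the vertex set $\Z/5$. The edges $\{i,i+1\}$ are the \emph{sides} and the edges $\{i,i+2\}$ are the \emph{diagonals}. Define $\eps\in\R^E$ by $\eps_f=0$ for sides and $\eps_f=1$ for diagonals. For $f=ij$ put $e_f=e_i+e_j\in\R^5$. These ten vectors are the vertices, and the only lattice points, of the second hypersimplex.

We write points of $\R^6$ as $y=(x,u)$, with $x=(x_0,\dots,x_4)$, and we call $u$ the \emph{height} of $y$. Let
\[
m=\tfrac12(x_0+\dots+x_4),\qquad \Gamma=\{x\in\Z^5: m\in\Z\},\qquad \Lambda=\Gamma\times\Z .
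\]
Our polytopes lie in the hyperplane $m=1$, whose lattice points we identify with $\Z^5$ by forgetting $x_0$. The volume of a lattice simplex in this hyperplane is the absolute value of the determinant of its vertices with respect to $\Lambda$.

\begin{definition}
\label{def:lift}
Let $I=(I_f)_{f\in E}$ be a family of closed intervals with integer endpoints, possibly reduced to points. The corresponding \emph{lift} is
\[
P_I=\conv\bigcup_{f\in E}\{e_f\}\times I_f .
\]
For an integer $N\ge1$, we say that $I$ is \emph{$N$-separated} if $\max I_f=0$ for all sides and $\min I_f=N$ for all diagonals.
\end{definition}

The lattice points of $P_I$ are the points $(e_f,t)$ with $t\in I_f\cap\Z$. It is convenient to work in the cone $C_I$ over $P_I$. A nonzero point of $C_I$ is called generic, or said to lie in a simplex, if its multiple with $m=1$ has that property. Setting
\[
Z_I=\prod_{f\in E}I_f,\qquad Q(x)=\Big\{\mu\in\R^E_{\ge0}:\sum_{f}\mu_fe_f=x\Big\},
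\]
we have
\begin{equation}
\label{eq:cone}
C_I=\big\{(x,\langle t,\mu\rangle): x\in\R^5,\ \mu\in Q(x),\ t\in Z_I\big\}.
\end{equation}

\begin{example}
\label{ex:main}
The smallest $1$-separated lift is the convex hull $P_0$ of the ten points $z_f=(e_f,\eps_f)$. We denote the cone over it by $C_0$. Up to a change of coordinates, $P_0$ is the polytope of~\cite{BG,BGHMW}.

The polytope $P_*$ of Theorem~\ref{thm:twelve} is the $1$-separated lift with $I_{14}=[1,2]$, $I_{23}=[-1,0]$ and $I_f=\{\eps_f\}$ for all other edges.
\end{example}

We make use of the symmetry group of $P_0$, of order $20$ (see~\cite{BGHMW,Bruns}). An affine map $i\mapsto ai+b$ of $\Z/5$ acts on $\R^6$ by permuting the coordinates of $x$ and, if $a=\pm2$, also replacing $u$ by $m-u$. These maps preserve $\Lambda$ and permute the points $z_f$ transitively. Those with $a=1$ are called \emph{rotations}. The four maps with $b=0$ preserve the pair of edges $\{14,23\}$ and the polytope $P_*$.

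A \emph{frame} is a set of five edges whose vectors $e_f$ are linearly independent. The next lemma rests on the usual description of the simplices of the second hypersimplex in terms of graphs~\cite{DST}.

\begin{lemma}
\label{lemma:volume}
Let $f_1,\dots,f_6$ be edges, not necessarily distinct, whose vectors span $\R^5$. Then there is a nonzero relation $\sum_r c_re_{f_r}=0$ with all $c_r\in\{0,\pm1\}$, unique up to sign. For integers $t_1,\dots,t_6$, the determinant of the six points $(e_{f_r},t_r)$ with respect to $\Lambda$ is $\pm\sum_rc_rt_r$.
\end{lemma}

\begin{proof}
Every connected component of a frame contains an odd cycle. There are only five vertices, so a frame is connected and not bipartite. Any two vertices $i,j$ are then joined in it by a walk of even length, whose alternating sum is $e_i-e_j$. These differences, together with one $e_f$, generate $\Gamma$. Thus every frame is a basis of $\Gamma$, and the maximal minors of $(e_{f_1},\dots,e_{f_6})$ with respect to $\Gamma$ lie in $\{0,\pm1\}$. Take the $c_r$ to be the signed minors, and expand the determinant along the height coordinate.
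\end{proof}

Suppose that the six edges are distinct. The support of the relation is called their \emph{circuit}. It has an even number of edges and all its degrees are even, so it is a $4$-cycle or a pair of triangles with one common vertex. Up to rotation there are six circuits. We list each by its two halves, corresponding to the two signs:
\begin{equation}
\label{eq:table}
\begin{array}{c|c|c|c}
\text{first half}&\text{second half}&|\langle\eps,c\rangle|&\text{name}\\ \hline
12,\,34&14,\,23&1&\\
14,\,23&13,\,24&1&\\
12,\,34&13,\,24&2&B_0\\
12,\,03,\,04&34,\,01,\,02&0&\\
13,\,02,\,04&24,\,01,\,03&0&\\
23,\,01,\,04&14,\,02,\,03&3&T_0
\end{array}
\end{equation}
Let $B_i$ and $T_i$ be the images of $B_0$ and $T_0$ under the rotation by $i$. In these ten circuits one half consists of sides and the other of diagonals, and we call them \emph{pure}. The table and Lemma~\ref{lemma:volume} give:

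\begin{corollary}
\label{coro:pure}
\begin{enumerate}
\item A full-dimensional lattice simplex in $P_0$ is unimodular unless its circuit is pure.
\item If $I$ is $N$-separated and $c$ is the relation of a pure circuit, then $|\langle t,c\rangle|\ge 2N$ for all $t\in Z_I$. \qed
\end{enumerate}
\end{corollary}

It is known from~\cite{BG} that $P_0$ has no unimodular cover. We need a specific uncovered point, and in our coordinates one can be checked by hand.

\begin{lemma}
\label{lemma:center}
The point $(4,4,4,4,4,5)$ lies in no unimodular simplex of $P_0$.
\end{lemma}

\begin{proof}
The point is in $\Lambda$. If it lay in a unimodular simplex, it would be a nonnegative integer combination of the six vertices. This gives a $4$-regular multigraph $G$ on $\Z/5$ with at most six distinct edges, and with five diagonals counted with multiplicity. By Petersen's theorem~\cite{Petersen}, every regular multigraph of even degree decomposes into $2$-factors, so $G$ is the union of two.

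A $2$-factor is either a $5$-cycle or a triangle together with a double edge. A $5$-cycle has $0$, $2$, $3$ or $5$ diagonals, because four edges of one kind determine the fifth. A triangle with a double edge has $1$ or $4$ diagonals. Hence the two $2$-factors are of the same type. They cannot be $5$-cycles, since two different $5$-cycles have at least seven distinct edges between them.

After a rotation, the $2$-factor with one diagonal has the edges $01$, $04$, $14$, $23$. The other one consists of a triangle $\{i,i+2,i+3\}$ and the double edge $\{i+1,i+4\}$. They must share at least two edges. The first has a single diagonal and the second a single side, so both of these are shared. The side being shared gives $i\in\{0,2,3\}$, and then $14$ being shared gives $i=0$. So the six edges of $G$ form $T_0$, and the simplex has volume $3$, a contradiction.
\end{proof}

\section{Signed covers}
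\label{sec:signed}

The negative halves of both theorems are special cases of the following statement.

\begin{proposition}
\label{prop:signed}
If $I$ is $N$-separated, then every signed cover of $P_I$ uses a simplex of volume at least $2N$.
\end{proposition}

We prove it by restricting to one vertical line. We color certain points of the line with two colors, in such a way that each simplex of small volume is entered and left at points of the same color, while $P_I$ is not.

Choose $x\in\R^5$ such that $1,x_0,\dots,x_4$ are linearly independent over $\Q$. Take it so close to $(4,4,4,4,4)$ that:
\begin{itemize}
\item $(x,5)$ lies in no unimodular simplex of $P_0$, which is possible by Lemma~\ref{lemma:center};
\item $x$ is a positive combination of the five sides, and also of the five diagonals, and $m>5$.
\end{itemize}
Let $Q=Q(x)$ and $\ell=\{x\}\times\R$. No rational linear hyperplane of $\R^5$ contains $x$. Hence the support of every point of $Q$ spans $\R^5$. The vertices of $Q$ are supported on frames, and each edge of $Q$ is supported on six elements of $E$ and is parallel to their relation. Moreover, a rational linear hyperplane of $\R^6$ misses $\ell$ if it is vertical, and two distinct non-vertical ones meet $\ell$ in distinct points.

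At a vertex $\mu$ of $Q$, the number $\langle\eps,\mu\rangle$ is a rational linear form in $x$, so it is different from $5$. Color $\mu$ \emph{low} if $\langle\eps,\mu\rangle<5$, and \emph{high} otherwise. The vertex supported on the sides is low and the one supported on the diagonals is high.

\begin{claim}
\label{claim:edge}
If the endpoints of an edge of $Q$ have different colors, then the circuit of that edge is pure.
\end{claim}

\begin{proof}
Some point $\mu$ of the edge has $\langle\eps,\mu\rangle=5$, that is, $\sum_f\mu_fz_f=(x,5)$. The six points $z_f$ in the support of the edge are linearly independent, because $\eps$ is not constant along it. So they span a simplex of $P_0$ containing $(x,5)$. This simplex is not unimodular, and Corollary~\ref{coro:pure}(1) applies.
\end{proof}

\begin{claim}
\label{claim:face}
Let $t\in Z_I$. If $\langle t,\cdot\rangle$ is constant on a face of $Q$, then all vertices of that face have the same color.
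\end{claim}

\begin{proof}
By Corollary~\ref{coro:pure}(2), no edge of the face has a pure circuit. Now use Claim~\ref{claim:edge} and the connectedness of the graph of the face.
\end{proof}

Call a point of $\ell$ \emph{marked} if it equals $(x,\langle t,\mu\rangle)$ for a vertex $\mu$ of $Q$ and an integer vector $t\in Z_I$. There are finitely many marked points. We give each of them the color of $\mu$.

\begin{claim}
\label{claim:well}
The color of a marked point does not depend on the choice of $\mu$ and $t$.
\end{claim}

\begin{proof}
Suppose that $(\mu,t)$ and $(\mu',t')$ give the same point. The five points $(e_f,t_f)$ with $f$ in the support of $\mu$ span a rational non-vertical hyperplane, and so do the five points $(e_f,t'_f)$ with $f$ in the support of $\mu'$. The two hyperplanes meet $\ell$ in the same point, so they coincide. Let $h\colon\R^5\to\R$ be the linear function with this graph, and let $F$ be the union of the two supports. Then $h(e_f)\in I_f$ for all $f\in F$, so there is a $t''\in Z_I$ with $t''_f=h(e_f)$ on $F$. The points of $Q$ supported in $F$ form a face that contains $\mu$ and $\mu'$, and on this face $\langle t'',\cdot\rangle$ has the constant value $h(x)$. Apply Claim~\ref{claim:face}.
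\end{proof}

\begin{claim}
\label{claim:simplex}
Let $S\subset P_I$ be a full-dimensional lattice simplex of volume less than $2N$, whose cone meets $\ell$. Then the intersection is a segment of positive length, and its endpoints are marked points of the same color.
\end{claim}

\begin{proof}
No point of $\ell$ lies on two facets of the cone, so the intersection has positive length. Each endpoint lies on a non-vertical facet. The five generators of that facet lie over a frame, so the endpoint is marked.

If two vertices of $S$ lie over the same $e_f$, then $S$ lies over a single frame and both endpoints come from the same vertex of $Q$. Otherwise $S$ lies over six distinct elements of $E$. The points of $Q$ supported on them form an edge of $Q$, and the two endpoints come from the two ends of this edge. If their colors were different, then the circuit would be pure by Claim~\ref{claim:edge}. By Lemma~\ref{lemma:volume} and Corollary~\ref{coro:pure}(2), $S$ would have volume at least $2N$.
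\end{proof}

\begin{claim}
\label{claim:ends}
The endpoints of the segment $\ell\cap C_I$ are marked. The lower one is low and the upper one is high.
\end{claim}

\begin{proof}
For $t\in Z_I$, let $Q_t$ be the face of $Q$ on which $\langle t,\cdot\rangle$ is minimal. By Claim~\ref{claim:face}, $Q_t$ has a well-defined color. We have $Q_{t'}\subseteq Q_t$ for all $t'$ close to $t$. So this color is locally constant on the box $Z_I$, and hence constant. For $t=N\eps\in Z_I$ the color is low, since $Q$ has a low vertex. By~\eqref{eq:cone}, the lower endpoint of $\ell\cap C_I$ is $(x,\langle t,\mu\rangle)$ with $t=(\min I_f)_f$ and $\mu$ a vertex of $Q_t$. It is therefore marked and low. The upper endpoint is treated in the same way, with maxima in place of minima.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signed}]
Suppose that $(\lambda_S)$ is a signed cover that uses only simplices of volume less than $2N$. Consider the step function
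\[
g\colon\ell\to R,\qquad g(y)=\sum_{S\ni y}\lambda_S .
\]
Let $\delta\in R$ be the sum, over all low marked points, of the value of $g$ just above the point minus its value just below. By Claim~\ref{claim:simplex}, the contribution of each simplex $S$ to $\delta$ is either $0$ or $\lambda_S-\lambda_S$. So $\delta=0$.

On the other hand, all but finitely many points of $\ell$ are generic. Outside a finite set, $g$ therefore equals $1$ on $\ell\cap C_I$ and $0$ elsewhere. Claim~\ref{claim:ends} then gives $\delta=1$, a contradiction.
\end{proof}

\section{Unimodular covers}
\label{sec:covers}

Generic points are dense and a finite union of simplices is closed, so it is enough to cover the generic points. For a frame $\tau$, the \emph{column} of $P_I$ over $\tau$ is the convex hull of the five segments $\{e_f\}\times I_f$, $f\in\tau$. A point $(\sum_{f\in\tau}\mu_fe_f,u)$ with $\mu\ge0$ lies in the cone over this column if and only if
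\begin{equation}
\label{eq:column}
\sum_{f\in\tau}\mu_f\min I_f\le u\le\sum_{f\in\tau}\mu_f\max I_f .
\end{equation}
Columns are handled by the familiar argument for chimneys over unimodular simplices~\cite{HPPS}.

\begin{lemma}
\label{lemma:column}
Every generic point of a column lies in a unimodular simplex of $P_I$.
\end{lemma}

\begin{proof}
Let $y=(\sum_{f\in\tau}\mu_fe_f,u)$ be the point. Start with $t_f=\min I_f$ for all $f\in\tau$. Increase the $t_f$ one at a time, in steps of one, until $t_f=\max I_f$ for all $f\in\tau$. By~\eqref{eq:column} and genericity, there is a step at which $\sum_f\mu_ft_f$ passes from below $u$ to above $u$. If this step increases $t_g$, then $y$ lies in the simplex spanned by $(e_g,t_g+1)$ and the five points $(e_f,t_f)$. Lemma~\ref{lemma:volume} shows that this simplex is unimodular.
\end{proof}

The main step is to locate the part of $P_0$ that its own unimodular simplices fail to cover. For $i\in\Z/5$ consider the linear forms
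\[
\alpha_i=u+x_i-x_{i+1}-x_{i-1},\qquad \beta_i=m-u+x_i-x_{i+2}-x_{i-2}.
\]
They form a single orbit under the symmetries of $P_0$. We prove the following lemma in Section~\ref{sec:hole}.

\begin{lemma}
\label{lemma:hole}
Let $y=(x,u)\in C_0$ be generic for $P_0$, and suppose that $y$ lies in no unimodular simplex of $P_0$. Then $\alpha_i(y)\ge0$ and $\beta_i(y)\ge0$ for all $i$, and $x_i+x_j\le m$ for all $i\neq j$.
\end{lemma}

\begin{corollary}
\label{coro:cover}
Let $I$ be $1$-separated, with $P_*\subseteq P_I$. Then every generic point of $P_I$ lies in a column of $P_I$ or in a unimodular simplex of $P_0$.
\end{corollary}

\begin{proof}
Let $y=(x,u)\in C_I$ be generic, and assume first that $y\notin C_0$. Then $u$ is above the maximum or below the minimum of $\langle\eps,\cdot\rangle$ on $Q(x)$. The two cases are alike, so we consider the first. The function $t\mapsto\max_{\mu\in Q(x)}\langle t,\mu\rangle$ is continuous on $Z_I$. It is smaller than $u$ at $t=\eps$, and by~\eqref{eq:cone} it is at least $u$ somewhere. So it equals $u$ at some $t\in Z_I$. For that $t$ the maximum is attained at a vertex of $Q(x)$, whose support is contained in a frame. By~\eqref{eq:column}, $y$ lies in the column over that frame.

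Now let $y\in C_0$ lie in no unimodular simplex of $P_0$, so that Lemma~\ref{lemma:hole} applies. We show that $y$ lies in a column of $P_*$. The four linear forms
\[
m-x_0-x_2-\alpha_2,\quad m-x_0-x_3-\alpha_3,\quad m-x_0-x_1-\beta_1,\quad m-x_0-x_4-\beta_4
\]
are permuted transitively by the four symmetries of $P_0$ that fix $0\in\Z/5$, and these symmetries preserve $P_*$. Since $\alpha_2+\alpha_3+\beta_1+\beta_4=x_0$, the sum of the four forms is
\[
2m-4x_0=\alpha_1+\alpha_4+\beta_2+\beta_3,
\]
which is nonnegative at $y$. So one of the four forms is nonnegative at $y$, and after applying a symmetry we may assume that
\begin{equation}
\label{eq:squeeze}
0\le\alpha_2(y)\le m-x_0-x_2 .
\end{equation}

Consider the frame $\tau=\{03,23,12,14,04\}$, which is a $5$-cycle. We have $x=\sum_{f\in\tau}\mu_fe_f$ with
\begin{gather*}
\mu_{03}=m-x_2-x_4,\qquad \mu_{23}=m-x_0-x_1,\qquad \mu_{12}=m-x_3-x_4,\\
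\mu_{14}=m-x_0-x_2,\qquad \mu_{04}=m-x_1-x_3 .
\end{gather*}
These coefficients are nonnegative by Lemma~\ref{lemma:hole}. The diagonals in $\tau$ are $03$ and $14$, so
\[
\langle\eps,\mu\rangle=\mu_{03}+\mu_{14}=x_1+x_3-x_2=u-\alpha_2(y).
\]
Hence~\eqref{eq:squeeze} says that $\langle\eps,\mu\rangle\le u\le\langle\eps,\mu\rangle+\mu_{14}$. In $P_*$ the interval over $14$ is $[1,2]$, so $y$ lies in the column of $P_*$ over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
By Corollary~\ref{coro:cover} and Lemma~\ref{lemma:column}, $P_*$ has a unimodular cover. It is a $1$-separated lift, so by Proposition~\ref{prop:signed} each of its signed covers uses a simplex of volume at least $2$.
\end{proof}

For Theorem~\ref{thm:unbounded} we stretch a lift vertically. Stretching multiplies volumes, so it destroys the unimodular simplices of $P_0$, but it sends columns to columns. We therefore want a lift that is covered by its columns alone.

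\begin{proposition}
\label{prop:columns}
Let $J_f=[-1,0]$ for all sides and $J_f=[1,2]$ for all diagonals. Then $P_J$ is the union of its columns.
\end{proposition}

\begin{proof}
By Corollary~\ref{coro:cover} we only need to treat a generic point $y=(x,u)$ that lies in a unimodular simplex of $P_0$. Let $c$ be the relation of that simplex, with its sign chosen so that $\langle\eps,c\rangle=1$. After a rotation, $c$ is given by one of the first two rows of~\eqref{eq:table}, with the second half positive.

The points of $Q(x)$ supported on the six edges of the simplex form a segment $[\mu',\mu'']$, with $\mu''-\mu'=\theta c$ and $\theta\ge0$. The supports of $\mu'$ and $\mu''$ are contained in frames. Writing $h=\langle\eps,\mu'\rangle$, we have $\langle\eps,\mu''\rangle=h+\theta$ and $h\le u\le h+\theta$.

For the first row, $c_{23}=1$ and hence $\mu''_{23}\ge\theta$. As $J_{23}=[-1,0]$, the column given by $\mu''$ contains the points over $x$ of all heights between $h+\theta-\mu''_{23}$ and $h+\theta$. For the second row, $c_{14}=-1$ and hence $\mu'_{14}\ge\theta$. As $J_{14}=[1,2]$, the column given by $\mu'$ contains the points over $x$ of all heights between $h$ and $h+\mu'_{14}$. In both cases $y$ lies in a column.
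\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $I_f=[-N,0]$ for all sides and $I_f=[N,2N]$ for all diagonals. The map $(x,u)\mapsto(x,Nu)$ takes $P_J$ onto $P_I$ and takes columns onto columns. So $P_I$ is the union of its columns, and it has a unimodular cover by Lemma~\ref{lemma:column}. Since $I$ is $N$-separated, Proposition~\ref{prop:signed} gives the statement about signed covers.
\end{proof}

\section{Proof of Lemma~\ref{lemma:hole}}
\label{sec:hole}

Let $y$ be as in the lemma, and consider the polytope
\[
M=\Big\{\mu\in\R^E_{\ge0}:\sum_f\mu_fz_f=y\Big\}.
\]
Since $y$ is generic, the support of a vertex of $M$ indexes a full-dimensional simplex of $P_0$ containing $y$. By hypothesis this simplex is not unimodular, so its circuit is pure by Corollary~\ref{coro:pure}(1). The support of any point of $M$ contains the support of a vertex. Thus:
\begin{equation}
\label{eq:star}
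\text{the support of every point of $M$ contains a pure circuit.}
\end{equation}

Suppose that the left-hand side of a linear relation among the $z_f$, written with positive coefficients on both sides, involves only edges in the support of $\mu\in M$. Then we can \emph{apply} the relation to $\mu$: we subtract a small multiple of the left-hand side and add the same multiple of the right-hand side, and we obtain another point of $M$.

\begin{claim}
\label{claim:B0}
Let $\mu$ be a vertex of $M$ that minimizes $\mu_{14}+\mu_{23}$. Then the support of $\mu$ contains $B_0$.
\end{claim}

\begin{proof}
By~\eqref{eq:star} it is enough to rule out the other nine pure circuits. Up to the symmetries fixing $0$, which preserve the function being minimized, these are
\[
B_1=\{23,04,24,03\},\quad T_0=\{23,01,04,14,02,03\},\quad T_1=\{34,12,01,02,13,14\}.
\]
In these three cases we could apply, respectively, the relations
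\begin{align*}
z_{23}+z_{04}+z_{24}+z_{03}&=2z_{02}+2z_{34},\\
z_{14}+z_{23}+z_{01}&=z_{04}+z_{12}+z_{13},\\
z_{14}+z_{34}+z_{02}&=z_{04}+z_{24}+z_{13}.
\end{align*}
Each of them decreases $\mu_{14}+\mu_{23}$.
\end{proof}

In the next step we cover a simplex by simplices of smaller volume, obtained from a flip with one additional lattice point. Codenotti and Santos~\cite{CS} use this device to construct unimodular covers in dimension three.

\begin{claim}
\label{claim:wheel}
The vertex $\mu$ of Claim~\ref{claim:B0} has $\mu_{14}=\mu_{23}=0$.
\end{claim}

\begin{proof}
Let $S$ be the simplex indexed by the support of $\mu$. Its circuit is $B_0$, so it has volume $2$. We use the relation
\begin{equation}
\label{eq:flip}
z_{12}+z_{34}+z_{13}+z_{24}=2z_{14}+2z_{23}.
\end{equation}
It shows that $z_{14}$ and $z_{23}$ are not both vertices of $S$. Suppose that $z_{14}$ is one; the other case is symmetric. Apply~\eqref{eq:flip} to $\mu$ until the coefficient of some $f\in B_0$ becomes zero. This shows that $y$ lies in the simplex $S'$ obtained from $S$ by replacing $z_f$ with $z_{23}$. By~\eqref{eq:flip}, the barycentric coordinate of $z_{23}$ at the vertex $z_f$ of $S$ is $1/2$. So $S'$ has half the volume of $S$ and is unimodular, contrary to the hypothesis on $y$.
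\end{proof}

\begin{claim}
\label{claim:house}
The point $y$ is a nonnegative combination of $z_{01}$, $z_{02}$, $z_{12}$, $z_{34}$, $z_{13}$ and $z_{24}$.
\end{claim}

\begin{proof}
The face $M'$ of $M$ defined by $\mu_{14}=\mu_{23}=0$ is nonempty by Claim~\ref{claim:wheel}. The only pure circuit containing neither $14$ nor $23$ is $B_0$. So, by~\eqref{eq:star}, the coordinates $\mu_{12}$, $\mu_{34}$, $\mu_{13}$, $\mu_{24}$ are positive everywhere on $M'$. Choose $\mu\in M'$ minimizing $\mu_{03}+\mu_{04}$. If $\mu_{04}$ or $\mu_{03}$ were positive we could apply, respectively,
\[
2z_{04}+z_{12}+z_{13}=2z_{01}+z_{34}+z_{24}
\quad\text{or}\quad
2z_{03}+z_{12}+z_{24}=2z_{02}+z_{34}+z_{13}.
\]
Either relation keeps us in $M'$ and decreases $\mu_{03}+\mu_{04}$. Hence $\mu_{03}=\mu_{04}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:hole}]
Evaluate the forms $\beta_2=m-u+x_2-x_4-x_0$ and $m-x_2-x_3$ on the six points of Claim~\ref{claim:house}. The first has value $2$ at $z_{12}$ and vanishes at the other five. The second has value $1$ at $z_{01}$ and vanishes at the other five. Therefore
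\[
\beta_2(y)\ge0\qquad\text{and}\qquad x_2+x_3\le m .
\]
The hypotheses on $y$ are invariant under the symmetries of $P_0$, so these two inequalities hold for every image of $y$ as well. The symmetries act transitively on the ten forms $\alpha_i,\beta_i$ and on the ten pairs $\{i,j\}$, which gives all the inequalities in the statement.
\end{proof}

\end{document}
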